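\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\dg}{^{\dagger}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{The threshold of ferromagnetism in the Hubbard model with a perturbed infinite-range hopping.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the asymptotically exact repulsion above which the Hubbard
model with $N+1$ electrons on $N$ sites is fully polarized, for a class of hopping
matrices with one dominant eigenvalue. On random and quasirandom graphs of edge
density $p$ it is $U_c\sim Nt\,(1-p+\sqrt{1-p^2})$, the complete graph being the
endpoint $p=1$. We also obtain the gap above the threshold and the magnetization
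below it.
\end{abstract}

\noindent Can a spin-independent repulsion align the spins of itinerant electrons,
and how strong must it be? For the Hubbard model, rigorous answers to the first
question come mostly from two limits. Nagaoka's theorem \cite{nag,tas89} covers
one hole on a large class of graphs \cite{bsl}, but needs $U=\infty$. The
flat-band theorems of Mielke and Tasaki \cite{flat} cover all $U>0$, but need an
exactly degenerate band. Away from these limits, sufficient conditions are known
for specially built nearly flat bands \cite{tas95,tu} and for models with a direct
exchange \cite{ksv}. These conditions do not locate the transition.

The two limits meet on the complete graph. Salerno conjectured that its ground
state with $N+1$ electrons is fully polarized for all $U>0$ \cite{sal}, and Pieri
proved this \cite{pie}. Mielke and Tasaki explained that it follows from their
earlier work, and that it holds for any rank-one hopping
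$t_{ij}=\Delta\f_i\f_j$ with $\Delta>0$ and all $\f_i\ne0$ \cite{mt}. In each of
these proofs the polarized state minimizes the hopping and the interaction
separately. This fails as soon as the degenerate level is split, for instance by
deleting bonds. The threshold that then appears has been studied numerically, for
decaying hopping \cite{far} and on small graphs \cite{hu}. Here we prove that the
rank-one ferromagnet is stable under general perturbations of the hopping and,
when $\f$ is nearly uniform, we determine the threshold. The perturbation need not
be small bond by bond, translation invariant, or of a definite sign.

Let $T=(t_{ij})$ be real and symmetric, let $N\ge3$ and $U>0$, and consider
\begin{equation}
H=-\sum_{i,j,\s}t_{ij}c_{i\s}\dg c_{j\s}+U\sum_i n_{i\up}n_{i\dn},
\qquad T=\Delta P+W .
\end{equation}
Here $P$ projects on a real unit vector $\f$, $W\f=0$, and
$\lambda:=\|W\|<\Delta$. Adding a multiple of the identity to $T$ is immaterial,
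so the complete graph is the case $\f_i=N^{-1/2}$, $\Delta=Nt$, $W=0$. Let $L$ be
the Laplacian with quadratic form $\sum_{i<j}W_{ij}^2(f_i-f_j)^2$, and put
\begin{equation}
\ell=\|L\|,\qquad w=\frac{\tr L}{N},\qquad
\gamma=\frac{U\Delta}{U+\Delta},\qquad \kappa=\frac{2N\ell}{U\gamma},
\end{equation}
\[
\ep=\max\Big\{\lambda/\gamma,\ \max_i|N\f_i^2-1|,\ 1/N\Big\}.
\]
For $N_e=N+1$ electrons, let $E_k$ be the lowest energy with total spin
$S=(N-1)/2-k$, measured from the lowest fully polarized level.

\medskip\noindent{\em Theorem 1:} (a) For every $\rho\ge1$ there is $c>0$,
depending only on $\rho$, with the following property. If
$\rho^{-1}\le N\f_i^2\le\rho$ for all $i$, $\lambda\le c\gamma$ and
$\kappa\le c$, then $E_k\ge k\gamma/(30\rho^3N)$ for all $k$. The ground state is
then fully polarized, and unique apart from its spin degeneracy.

(b) For every $\kappa_0$ there are $C,\ep_0>0$ such that, if $\kappa\le\kappa_0$
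and $\ep\le\ep_0$, then for all $k$
\begin{equation}
E_k\ge\frac{k\gamma}{N}\,(1-\kappa-C\sqrt\ep),\qquad
E_1\le\frac{\gamma}{N}\,(1-\kappa+C\ep).
\label{main}
\end{equation}

At $W=0$, part (a) contains the results of \cite{pie,mt} quoted above, for all $N$
and $U$. Part (b) puts the transition at $\kappa=1$, and gives the gap on the
ferromagnetic side. To be precise, the $E_k$ are nondecreasing in $U$, as we show
below. Let $U_c$ be the infimum of the $U$ for which $E_k>0$ for all $k\ge1$.

\medskip\noindent{\em Corollary:} If $N\to\infty$, $\max_i|N\f_i^2-1|\to0$,
$\lambda/\Delta\to0$ and $\lambda^2/(N\ell)\to0$, then $U_c/U_*\to1$, where
\begin{equation}
U_*=\frac{N\ell}{\Delta}+\sqrt{\Big(\frac{N\ell}{\Delta}\Big)^2+2N\ell}\, .
\label{ustar}
\end{equation}

Indeed, $\kappa=1$ at $U=U_*\ge\sqrt{2N\ell}$. At $U=sU_*$, with $s>0$ fixed, we
have $\ep\to0$, and $\kappa$ lies between $s^{-1}$ and $s^{-2}$. So (\ref{main})
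applies on both sides of $s=1$.

When the squares $W_{ij}^2$ are evenly spread, in the sense that $\ell/w\to1$, we
can also follow the ground state below the threshold.

\medskip\noindent{\em Theorem 2:} Take a sequence of models with $\ep\to0$,
$\ell/w\to1$, $\kappa\to\bar\kappa\in(0,\infty)$ and
$q:=4U\Delta/(U+\Delta)^2\to\bar q$. Let $S$ be the spin of any ground state.
For $N_e=N+1$ we have $2S/N\to m$, where $m=1$ if $\bar\kappa\le1$, and otherwise
$m$ is the unique root in $(0,1)$ of
\begin{equation}
\bar\kappa\, m\sqrt{1-\bar q(1-m)/2}=1 .
\label{mag}
\end{equation}
For $N_e=N+n$, with $n\ge2$ fixed, we have $2S/N\to0$.

\medskip
We now prepare the proofs. We write $x=k/N$. Constants $C$, and those in
$O(\cdot)$, depend only on $\rho$ in the setting of (a). In the setting of (b),
where $\rho\le2$, they depend only on $\kappa_0$.

As in \cite{pie}, we exchange particles and holes. This preserves $S$, replaces
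$N+n$ electrons by $N-n$, and turns $H$, up to a constant, into
$\tilde H=H_0+K$, where
\[
H_0=\Delta\sum_\s a_\s\dg a_\s+UD,\qquad
K=\sum_{i,j,\s}W_{ij}c_{i\s}\dg c_{j\s}-\tr W,\qquad
a_\s=\sum_i\f_ic_{i\s}.
\]
Here $D=\sum_iD_i$ counts the doubly occupied sites. Likewise $R=\sum_iR_i$ counts
the empty sites, so that $R=D+n$. Since $W\f=0$, we have $[K,a_\s]=0$.

Let $\Phi$ have one up electron on every site. For $n=1$ the fully polarized
levels are $\Delta$ minus the eigenvalues of $T$. The lowest is $a_\up\Phi$, with
energy $0$ for every $U$, and the others have energy at least $\Delta-\lambda$. As
$D\ge0$, each $E_k$ is nondecreasing in $U$.

We split the hopping as in the strong-coupling expansion \cite{hl}, although we
shall not expand. Put $d_{i\s}=c_{i\s}n_{i,-\s}$ and
$h_{i\s}=c_{i\s}\dg(1-n_{i,-\s})$. Then $c_{i\s}=d_{i\s}+h_{i\s}\dg$,
$d_{i\s}\dg d_{i\s}=D_i$, $h_{i\s}\dg h_{i\s}=R_i$, and
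\begin{equation}
h_{i\s}h_{i\s}\dg=d_{i,-\s}d_{i,-\s}\dg=n_{i\s}(1-n_{i,-\s}),\qquad
h_{i\up}h_{i\dn}\dg=-d_{i\dn}d_{i\up}\dg=S_i^+ .
\label{loc}
\end{equation}
With $d_\s=\sum_i\f_id_{i\s}$ and $h_\s=\sum_i\f_ih_{i\s}$,
\begin{equation}
a_\s=d_\s+h_\s\dg,\qquad d_\s\dg d_\s\le D,\qquad
\{h_\s,h_\s\dg\}=\sum_i\f_i^2(1-n_{i,-\s}).
\label{anti}
\end{equation}
For any matrix $Z$ and any state vectors $v_j$,
\begin{equation}
\sum_j\Big\|\sum_iZ_{ji}v_i\Big\|^2\le\|Z\|^2\sum_i\|v_i\|^2,\qquad
\Big\|\sum_jh_{j\s}\dg v_j\Big\|^2\le\sum_j\av{v_j,(R+1)v_j}.
\label{cs}
\end{equation}
The second bound is the Schwarz inequality in each eigenspace of $R$. It also
holds with $d,D$ in place of $h,R$.

Let $W'$ be the off-diagonal part of $W$, so that $\|W'\|\le2\lambda$. From now on
$Z_{ji}=W'_{ji}\f_i$. This matrix satisfies
\begin{equation}
\|Z\|^2\le4\rho\lambda^2/N,\qquad \sum_iZ_{ji}=-W_{jj}\f_j .
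\label{Z}
\end{equation}
We have $K=K_0+K_++K_+\dg$, where
\begin{align*}
K_0&=\sum_{i,j,\s}W'_{ij}(d_{i\s}\dg d_{j\s}-h_{j\s}\dg h_{i\s})
+\sum_iW_{ii}(D_i-R_i),\\
K_+&=\sum_{i,j,\s}W'_{ij}d_{i\s}\dg h_{j\s}\dg=\sum_iA_i=\sum_jB_j .
\end{align*}
Here $A_i$ collects the terms with given $i$, and $B_j$ those with given $j$. Both
commute with the total spin, and $D_iA_i=A_i$, $R_jB_j=B_j$. The operator $K_0$
conserves $D$, while $K_+$ raises it by one.

Let $\Pi_{ij}$ project on the states in which $i$ and $j$ are singly occupied and
form a singlet. Put $J=2\sum_{i\ne j}W_{ij}^2\Pi_{ij}$, so that $-J/U$ is
Anderson's superexchange \cite{and}. Then
\begin{equation}
\begin{gathered}
\pm K_0\le C\lambda(D+R),\\
\sum_iA_i\dg A_i\le J+C\lambda^2R,\qquad \sum_jB_j\dg B_j\le J+C\lambda^2D .
\end{gathered}
\label{crude}
\end{equation}
The first bound follows from (\ref{cs}). For the second, expand $A_i\dg A_i$ as a
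sum over two sites $j,l$. The terms with $j=l$, summed over $i$, give $J$. The
others are $-W'_{ij}W'_{il}\,h_{j\tau}\dg(d_{i\s}d_{i\tau}\dg)h_{l\s}$. By
(\ref{cs}), the sum of this last expression over all indices is bounded in
absolute value, as a quadratic form, by $C\lambda^2R$. So is its part with $j=l$.
The third bound is proved in the same way.

Let $\Lambda_k$, for $k\le N/2$, be the maximum of $J$ on the states with one
electron per site and at most $k$ down spins. Then $J\le\Lambda_k$ on {\em all}
states with at most $k$ down electrons. Indeed, replacing the empty and the doubly
occupied sites by up spins only adds nonnegative terms to $J$. With one electron
per site,
\[
J=2\sum_{i,j}L_{ij}S_i^-S_j^+-2\sum_{i\ne j}W_{ij}^2n_{i\dn}n_{j\dn}
=2\sum_{i,j}L_{ij}\vec S_i\cdot\vec S_j-Nw .
\]
The first form is at most $2\ell k$. Since $L$ annihilates constants, the second
is at most $2\ell[3N/4-S(S+1)/N]-Nw$, where $S\ge N/2-k$. Hence
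\begin{equation}
\Lambda_k/U\le\gamma\kappa\,\min\{x,\ x(1-x)+\tfrac12(1-w/\ell)\}.
\label{Lam}
\end{equation}

When $k$ is small the bounds (\ref{crude}) are too weak, because $R\ge1$ while the
gap is only of order $\gamma/N$. The first lemma removes this difficulty. Until
the proof of Theorem 2 we take $n=1$ and $1\le k\le(N-1)/2$. We denote by
${\cal H}_k$ the space of states with $N-1$ electrons, $k$ of them down, that are
annihilated by $S^+$. For a unit vector $\psi\in{\cal H}_k$, with expectation
$\av{\cdot}$, let $\psi_0$ be its component with $D=0$, and put
\[
G=\sum_i\|A_i\psi\|^2,\qquad G'=\sum_j\|B_j\psi\|^2,\qquad M=x+\av{H_0}/\gamma .
\]
Since $h_\s$ conserves $D$ and $\gamma\le\min(U,\Delta)$, (\ref{anti}) gives
\begin{equation}
\av D\le\av{H_0}/\gamma,\qquad
\sum_\s\|h_\s\dg\psi_0\|^2\le4\av{H_0}/\gamma .
\label{hpsi}
\end{equation}

\noindent{\em Lemma 1:} $|\av{K_0}|\le C\lambda M$, and
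$\sqrt G\le\sqrt{\Lambda_k}\,\big(1+\min\{1,C\sqrt M\}\big)+C\lambda\sqrt M$.

\medskip\noindent{\em Proof.} Write $\psi_0=h_\up\dg\chi+\psi'$, where
$\chi=h_\up\psi_0$. The state $\chi$ has one electron per site and $k$ down spins,
and $\|\chi\|\le\|\psi_0\|$. From $0\le h_\up\dg h_\up\le1$, (\ref{anti}) and
(\ref{hpsi}),
\[
\|\psi'\|^2\le\av{\psi_0,(1-h_\up\dg h_\up)\psi_0}\le\min\{1,CM\}.
\]
We have $a_\up\chi=h_\up\dg\chi$ and $K\chi=K_+\chi$. The components of
$Ka_\up\chi=a_\up K\chi$ with $D=1$ and with $D=0$ therefore read
\begin{equation}
K_+h_\up\dg\chi=h_\up\dg K_+\chi,\qquad K_0h_\up\dg\chi=d_\up K_+\chi .
\label{comm}
\end{equation}
On states with $D=0$ we have $K_+\dg K_+=\sum_iA_i\dg A_i$. So the first identity
and (\ref{crude}) give
\[
\|K_+\psi_0\|\le\sqrt{\Lambda_k}\,\|\psi_0\|+\sqrt{\Lambda_k+C\lambda^2}\,\|\psi'\| .
\]
On $\psi-\psi_0$ we have $R\le2D$. By (\ref{crude}), this component contributes at
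most $\Lambda_k\|\psi-\psi_0\|^2+C\lambda^2\av D$ to $G$, and at most
$C\lambda\av D$ to $|\av{K_0}|$. The bound on $\sqrt G$ follows from the triangle
inequality in the plane.

By (\ref{loc}) and $h_{j\dn}\dg=h_{j\up}\dg S_j^+$, the second identity in
(\ref{comm}) is
\[
K_0h_\up\dg\chi=\sum_jh_{j\up}\dg\eta_j,\qquad
\eta_j=\sum_iZ_{ji}n_{i\dn}\chi-b_j\dg S_j^+\chi,\qquad b_j=\sum_iZ_{ji}S_i^+ .
\]
Now $b_j$ commutes with $S_j^+$, and $[b_j,b_j\dg]\le\sum_iZ_{ji}^2\le\|Z\|^2$.
Thus $\|b_j\dg S_j^+\chi\|^2\le\|b_j\chi\|^2+\|Z\|^2\|S_j^+\chi\|^2$, and
(\ref{cs}) yields
\[
\|K_0h_\up\dg\chi\|^2\le\sum_j\|\eta_j\|^2\le C\|Z\|^2k\le C\lambda^2x .
\]
Furthermore,
\[
\av{h_\up\dg\chi,K_0h_\up\dg\chi}=\sum_{i,j}\f_iW'_{ij}\f_j
\av{\chi,(n_{i\dn}-n_{i\dn}n_{j\dn}-S_i^-S_j^+)\chi}.
\]
Each of the three sums is $O(\lambda x)$: the first by (\ref{Z}), the other two by
(\ref{cs}). Therefore
$|\av{\psi_0,K_0\psi_0}|\le C\lambda(x+\sqrt x\,\|\psi'\|+\|\psi'\|^2)\le C\lambda M$.
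This proves the lemma.

\medskip
By the Schwarz inequality,
$2|\av{K_+}|\le2\sqrt{\av DG}\le\frac U2\av D+2G/U$. For $\lambda\le\gamma$,
Lemma 1 and (\ref{Lam}) then give
\begin{equation}
\av{\tilde H}\ge\tfrac12\av{H_0}-16\kappa\gamma x
-C\frac\lambda\gamma\big(\gamma x+\av{H_0}\big).
\label{apriori}
\end{equation}

The total spin enters through the second lemma. Put $\beta=k/(N-k+1)\le2x<1$. For
a pair of vectors $v=(v_\up,v_\dn)$ define the norm
$|v|_\beta^2=\|v_\dn\|^2+\beta\|v_\up\|^2$.

\medskip\noindent{\em Lemma 2:} Let $N\f_i^2\le\rho$ for all $i$, and let
$\xi_i,\zeta_i\in{\cal H}_k$. Then $u_\s=\sum_i\f_id_{i\s}\xi_i$ and
$v_\s=\sum_i\f_ih_{i\s}\zeta_i$ satisfy
\[
|u|_\beta^2\le\rho\,\frac{N-k+1}{N}\sum_i\|\xi_i\|^2,\qquad
|v|_\beta^2\le\rho\,\frac{k+1}{N}\sum_i\|\zeta_i\|^2 .
\]

\noindent{\em Proof.} We have $S^+u_\up=-u_\dn$. By (\ref{loc}),
\[
\sum_i\Big\|\sum_\s d_{i\s}\dg u_\s\Big\|^2
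\le k\|u_\up\|^2+(N-1-k)\|u_\dn\|^2+2\|u_\dn\|^2
\le(N-k+1)\sum_\s\|u_\s\|^2 .
\]
The first claim follows from the Schwarz inequality applied to
$\sum_\s\|u_\s\|^2=\sum_i\f_i\av{\sum_\s d_{i\s}\dg u_\s,\xi_i}$.

Next, $S^+v_\dn=v_\up$, $S^+v_\up=0$ and $S^+S^-v_\up=(N-2k)v_\up$. The vectors
\[
\omega_\up=\frac{(k+1)v_\up}{N-k+1},\qquad
\omega_\dn=v_\dn-\frac{S^-v_\up}{N-k+1}
\]
therefore satisfy $\sum_\s\av{\omega_\s,v_\s}=|v|_\beta^2$ and
\[
(N-k)\omega_\up+S^+\omega_\dn=(k+1)v_\up,\qquad
(k+1)\omega_\dn+S^-\omega_\up=(k+1)v_\dn .
\]
By (\ref{loc}) it follows that
$\sum_i\|\sum_\s h_{i\s}\dg\omega_\s\|^2\le(k+1)|v|_\beta^2$. The second claim
follows from the Schwarz inequality applied to
$|v|_\beta^2=\sum_i\f_i\av{\sum_\s h_{i\s}\dg\omega_\s,\zeta_i}$.

\medskip\noindent{\em Proof of Theorem 1(a).} Put
$\hat\psi=\sum_j(\sqrt N\f_j)^{-1}R_j\psi_0$ and
$\hat h_\s=N^{-1/2}\sum_jh_{j\s}$. Lemma 2, for the uniform vector and
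$\zeta_j=R_j\hat\psi$, gives
$|\hat h\hat\psi|_\beta^2\le\frac{k+1}N\|\hat\psi\|^2$. By the anticommutator in
(\ref{anti}),
\[
|\hat h\dg\hat\psi|_\beta^2\ge\beta\,\frac{N-k}N\|\hat\psi\|^2
\ge\frac x{2\rho}\|\psi_0\|^2 .
\]
The component of $h_\s\dg\psi_0$ with holes at $i$ and $j$ is $N\f_i\f_j$ times
that of $\hat h_\s\dg\hat\psi$. Hence
$\sum_\s\|h_\s\dg\psi_0\|^2\ge x(1-\av D)/(2\rho^3)$. With (\ref{hpsi}) this gives
$\av{H_0}\ge\gamma x/(10\rho^3)$. Inserting it in (\ref{apriori}) proves (a) for
small $c$.

\medskip\noindent{\em Proof of Theorem 1(b).} Let
\[
g(x)=\frac{2\gamma x}{1+\sqrt{1-qx}}
\]
be the smaller root $\mu$ of $\mu^2-(U+\Delta)\mu+xU\Delta=0$. It obeys
$\gamma x\le g(x)\le2\gamma x<U$. We shall prove that
\begin{equation}
E_k\ge g(x)-\Lambda_k/U-C\sqrt\ep\,\gamma x .
\label{sharp}
\end{equation}
By (\ref{Lam}), this implies the lower bound in (\ref{main}).

Let $\psi\in{\cal H}_k$ be a normalized eigenvector of energy $E_k$. We may assume
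$E_k\le2\gamma x$. Then (\ref{apriori}) gives $\av{H_0}\le C\gamma x$ for small
$\ep$, so that $M\le Cx$. Recalling that $\lambda^2\le\ep^2U\gamma$ and
$\Lambda_k\le\kappa_0U\gamma x$, we obtain
\begin{equation}
|\av{K_0}|\le C\ep\gamma x,\qquad G,G'\le\Lambda_k+C\sqrt\ep\,U\gamma x .
\label{GG}
\end{equation}
For $G$ we have used Lemma 1 if $x\le\ep$, and (\ref{crude}) if $x>\ep$. For $G'$
we have used (\ref{crude}).

We now complete the square site by site, in two ways. Put
$\xi_i=(D_i+A_i/U)\psi$ and $\zeta_j=(R_j+B_j/U)\psi$, which lie in ${\cal H}_k$.
Then
\begin{align*}
\bar D&:=\sum_i\|\xi_i\|^2=\av D+2\re\av{K_+}/U+G/U^2,\\
\bar R&:=\sum_j\|\zeta_j\|^2=1+\av D+2\re\av{K_+}/U+G'/U^2 .
\end{align*}
Both $\bar D$ and $\bar R-1$ are $O(\gamma x/U)$. Taking $\mu=g(x)$ and using
(\ref{GG}),
\begin{equation}
E_k\ge\Delta|a\psi|_\beta^2+(U-\mu)\bar D+\mu(\bar R-1)
-\Lambda_k/U-C\sqrt\ep\,\gamma x .
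\label{sq}
\end{equation}
The vectors of Lemma 2 are $u_\s=d_\s\psi+y_\s/U$ and $v_\s=h_\s\psi+y'_\s/U$,
where
\[
y_\s=\sum_{j,\tau}h_{j\tau}\dg\sum_iZ_{ji}d_{i\s}d_{i\tau}\dg\psi,\qquad
y'_\s=-\sum_{i,\tau}d_{i\tau}\dg\sum_jZ_{ij}h_{j\s}h_{j\tau}\dg\psi .
\]
Since $\av D\le C$, (\ref{cs}) and (\ref{Z}) give
$\|y_\s\|,\|y'_\s\|\le C\lambda$.

For $y_\dn$ we can do better. The operators that occur in it are
$d_{i\dn}d_{i\up}\dg=-S_i^+$ and $d_{i\dn}d_{i\dn}\dg=1-(n_{i\dn}+R_i)$. We have
$\sum_iS_i^-S_i^+\le k$ and $\sum_i(n_{i\dn}+R_i)^2\le2k+1$. So, by (\ref{cs}),
the terms other than the constant $1$ have squared norm at most $C\lambda^2x$. By
(\ref{Z}), the constant contributes $-\sum_jW_{jj}\f_jh_{j\dn}\dg\psi$. Its
squared norm is bounded by the expectation of the anticommutator,
$\sum_jW_{jj}^2\f_j^2\av{1-n_{j\up}}\le C\lambda^2x$. As $\beta\le2x$, we conclude
that $|y|_\beta\le C\lambda\sqrt x$.

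Now $h\dg\psi=a\psi-u+y/U$, and $|a\psi|_\beta$ and $|u|_\beta$ are $O(\sqrt x)$.
This gives the first of the following bounds. The second is Lemma 2 with
$\rho=1+\ep$:
\begin{equation}
|h\dg\psi|_\beta^2\le(|a\psi|_\beta+|u|_\beta)^2+C\ep x,\qquad
\bar D\ge\frac{|u|_\beta^2}{1-x}-C\ep\,\frac{\gamma x}U .
\label{Dbar}
\end{equation}

The vector $y'_\dn$ has no component with $D=0$, so it is orthogonal to
$h_\dn\psi_0$. Also, by (\ref{anti}),
$\|h_\dn(\psi-\psi_0)\|^2\le Cx\av D\le Cx^2$. Expanding $|v|_\beta^2$ and
dropping $|y'|_\beta^2$, we find
\[
|v|_\beta^2\ge|h\psi|_\beta^2-C\ep x
\ge\frac{k+1}N+x-|h\dg\psi|_\beta^2-C\ep x ,
\]
where the last step uses (\ref{anti}) again. On the other hand, Lemma 2 and
$|\bar R-1|\le Cx$ give
$|v|_\beta^2\le\frac{k+1}N+x(\bar R-1)+C\ep x$. Hence
\begin{equation}
\bar R-1\ge1-|h\dg\psi|_\beta^2/x-C\ep .
\label{Rbar}
\end{equation}
By (\ref{Dbar}) and (\ref{Rbar}), the first three terms of (\ref{sq}) add up to at
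least
\[
\mu+\Big[\Delta|a\psi|_\beta^2+\frac{U-\mu}{1-x}|u|_\beta^2
-\frac\mu x\big(|a\psi|_\beta+|u|_\beta\big)^2\Big]-C\ep\gamma x .
\]
The equation for $\mu$ can be written as
$\frac1\Delta+\frac{1-x}{U-\mu}=\frac x\mu$. The bracket is therefore nonnegative
by the Schwarz inequality, and (\ref{sharp}) is proved.

For the upper bound, let $Q=1-P$ and let $\|\cdot\|_2$ be the Hilbert--Schmidt
norm. To a real matrix $F$ associate the state
$\Psi_F=a_\up\sum_{i,j}F_{ij}c_{i\dn}\dg c_{j\up}\Phi$. One has
\[
\|\Psi_F\|=\|FQ\|_2,\quad \|a_\dn\Psi_F\|=\|PFQ\|_2,\quad a_\up\Psi_F=0,\quad
K\Psi_F=\Psi_{[W,F]} .
\]
On these states $D\le1$, and $D\Psi_F=0$ if $F$ is diagonal.

Let $(f_i)$ be a unit eigenvector of $L$ with eigenvalue $\ell$ and
$\sum_if_i=0$, and let $f$ be the diagonal matrix with these entries. Put
\[
F=f-\theta Pf-\Gamma/U,\qquad \Gamma=Q[W,f]Q,\qquad \theta=\Delta/(U+\Delta).
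\]
We have $\|Pf\|_2^2=(1+O(\ep))/N$. Since $\|[W,f]\|_2^2=2\ell$ and
$P[W,f]=-PfW$, we also have $\|\Gamma\|_2^2=2\ell+O(\lambda^2/N)$. Then
\begin{align*}
\av{\Psi_F,H_0\Psi_F}&\le\Delta\|PF\|_2^2+U\|F-f\|_2^2
=\gamma\|Pf\|_2^2+\|\Gamma\|_2^2/U,\\
\av{\Psi_F,K\Psi_F}&=-2\|\Gamma\|_2^2/U+O(\lambda/N).
\end{align*}
In the second line the error comes from the block $PFQ$. In the block $QFQ$ we
used $[W,QfQ]=\Gamma$, and the fact that $[W,\cdot\,]$ exchanges symmetric and
antisymmetric matrices. Thus
$\av{\Psi_F,\tilde H\Psi_F}\le\frac\gamma N(1-\kappa+C\ep)$.

Remove from $\Psi_F$ its component along the zero-energy state
$S^-a_\up\Phi=\Psi_Q$. The expectation of $\tilde H$ does not change. Since
$|\tr FQ|\le1$, the remaining vector has squared norm $1+O(1/N)$. By the
variational principle,
$\min\{E_1,\Delta-\lambda\}\le\frac\gamma N(1-\kappa+C\ep)$. As
$\Delta-\lambda\ge(1-\ep)\gamma$, the minimum is $E_1$. Theorem 1 is proved.

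\medskip\noindent{\em Proof of Theorem 2.} Define
\[
e(x)=\frac{2x}{1+\sqrt{1-\bar qx}}-\bar\kappa\,x(1-x),\qquad 0\le x\le\tfrac12 .
\]
For $n=1$, (\ref{sharp}) and (\ref{Lam}) give $E_k\ge\gamma[e(x)-o(1)]$, uniformly
in $k$. We match this bound with a Slater determinant.

Let $1\le k\le N/2$. By averaging over all sets of $k$ sites, there is one, $X$,
with $\sum_{i\in X,\,j\notin X}W_{ij}^2\ge Nw\,x(1-x)$. Let $Q_1$ and $Q_0$
project on the vectors orthogonal to $\f$ that are supported in $X$ and in $X^c$,
respectively. Put $Y=Q_1WQ_0/U$. Then $\|Y\|\le\ep$ and
$U^2\|Y\|_2^2\ge Nw\,x(1-x)-2\lambda^2$.

Fill the range $V_\up$ of $Q_0-Y$ with up electrons, and the range $V_\dn$ of
$Q_1-Y^T$ with down electrons. This uses $N-2$ electrons. Since
$D\le\sum_{i\in X}n_{i\up}+\sum_{i\notin X}n_{i\dn}$, the energy is at most
\begin{equation}
\tr_{V_\up}(T+U1_X)+\tr_{V_\dn}(T+U1_{X^c})-\tr W .
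\label{slater}
\end{equation}
The first trace equals
\[
\tr\big[(1+Y^TY)^{-1}(Q_0WQ_0-UY^TY+Y^TWY)\big]
=\tr Q_0W-(1+O(\ep))\,U\|Y\|_2^2 ,
\]
and the second is analogous. Moreover $\tr(Q_0+Q_1)W=\tr W+O(\lambda)$. So
(\ref{slater}) is at most $\gamma[-\bar\kappa x(1-x)+o(1)]$.

For $n=1$ we add a down electron in the plane spanned by $1_X\f$ and
$1_{X^c}\f$, which is orthogonal to $V_\dn$. On this plane $\Delta P+U1_{X^c}$ has
trace $U+\Delta$ and determinant $x'U\Delta$, where
$x'=\sum_{i\in X}\f_i^2=x+O(\ep)$. Its lower eigenvector adds at most
$g(x')+\lambda$ to (\ref{slater}). The ground-state energy is therefore at most
$\gamma[\min e+o(1)]$.

The derivative $e'(x)=(1-\bar qx)^{-1/2}-\bar\kappa(1-2x)$ is strictly increasing,
and it is positive at $x=1/2$. Hence $e$ has a unique minimizer, to which the
ground-state value of $x$ must converge. With $m=1-2x$, the minimizer is $m=1$ for
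$\bar\kappa\le1$, and is given by (\ref{mag}) otherwise.

For $n\ge2$ we take $k=\lfloor N/2\rfloor$ and remove $n-2$ orbitals from $V_\up$.
Each removal raises (\ref{slater}) by at most $\lambda$. The ground-state energy
is thus at most $\gamma[-\bar\kappa/4+o(1)]$. Conversely, consider a state with
$S=S_z=(N-n)/2-k$, where $k$ is now arbitrary. Use (\ref{crude}) together with
$2|\av{K_+}|\le U'\av D+G/U'$, where $U'=(1-C\ep)U$. For $C$ large enough the
terms in $\av D$ have a nonnegative sum, and
\[
\av{\tilde H}\ge-\Lambda_k/U'-Cn\lambda\ge\gamma[-\bar\kappa x(1-x)-o(1)] .
\]
This forces $x\to1/2$ in the ground state, and Theorem 2 is proved.

\medskip
We now evaluate (\ref{ustar}) in three cases. First, let $T=t{\cal A}$, with
$t>0$ and ${\cal A}$ the adjacency matrix of a $z$-regular graph, and put
$p=z/(N-1)$. Suppose that $z_*=\min(z,N-1-z)\to\infty$, and that all eigenvalues
of ${\cal A}$ but the largest are $o(z_*)$. After adding $tp$ times the identity
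to $T$, we have $\Delta=tpN$, $W_{ii}=0$ and $W_{ij}=t({\cal A}_{ij}-p)$ for
$i\ne j$. Since $W_{ij}^2=t^2p(1-p)+t(1-2p)W_{ij}$, it follows that
$L=t^2p(1-p)NQ-t(1-2p)W$. Hence $\ell\sim w\sim t^2p(1-p)N$, and the Corollary
gives
\begin{equation}
U_c\sim Nt\,\big(1-p+\sqrt{1-p^2}\big).
\label{graph}
\end{equation}
If $p$ has a limit smaller than $1$, and $\hat U=U/(Nt)$ is fixed below the
threshold, (\ref{mag}) becomes
\[
2(1-p)\,m\sqrt{\hat U^2+2p\hat Um+p^2}=\hat U^2 .
\]
Paley graphs thus have $U_c\sim\frac12(1+\sqrt3)Nt$. Non-bipartite Ramanujan
graphs with $1\ll z\ll N$ have $U_c\sim2Nt$ and $m=\min(1,\hat U/2)$.

Second, let $t_{ii}=0$ and let the $t_{ij}$, $i<j$, be independent, with a fixed
bounded distribution of mean $t>0$ and variance $t_1^2>0$. We use the fact that a
symmetric matrix with bounded, centred, independent and identically distributed
entries above a zero diagonal has norm $O(\sqrt N)$ with probability tending to
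one \cite{fk}. It gives $\Delta\sim Nt$ and $\lambda=O(\sqrt N)$, and puts $\f$
within $O(N^{-1/2})$ of the uniform vector. Thus
$\Delta\f_i=N^{-1/2}\sum_jt_{ij}+O(1)$. By Hoeffding's inequality,
$\sqrt N\f_i\to1$ and $W_{ij}=t_{ij}-t+o(1)$ uniformly. The same two estimates,
applied to $(t_{ij}-t)^2$, give $\ell\sim w\sim Nt_1^2$. Therefore, in
probability,
\[
U_c/N\to t_1^2/t+\sqrt{t_1^4/t^2+2t_1^2}\, .
\]
For the Erd\H{o}s--R\'enyi graph with fixed $0<p<1$ this is again (\ref{graph}).
The $t_{ij}$ may also have random signs, in which case Nagaoka's theorem does not
apply even at $U=\infty$.

Third, add to the constant hopping $t>0$ a nearest-neighbour hopping $t'\ne0$ on a
bipartite lattice of fixed coordination $z$. Then $W=t'({\cal A}-zP)$ and
$\ell\to2zt'^2$, so that $U_c\sim2|t'|\sqrt{zN}$.

Wang had supported Salerno's conjecture by examining a single spin flip
\cite{wan}, a test which by itself is not conclusive \cite{pie}. Mielke later
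proved that the test suffices when the lowest one-electron level is exactly
degenerate and half filled \cite{mie99}. Theorem 1(b) shows that in the present
models it remains asymptotically exact after the degeneracy is lifted.

We close with Nagaoka's theorem. The scale $U\sim Nt$, at which one carrier
balances the superexchange, goes back to Nagaoka's own estimate \cite{nag}.
Formula (\ref{graph}) proves it for quasirandom graphs, supplies the constant, and
shows how this constant vanishes as the graph becomes complete. The complete graph
is also special at higher filling, where its ground states are degenerate in $S$
\cite{sal,mt}. By Theorem 2, at repulsions comparable to $U_c$ an evenly spread
perturbation resolves this degeneracy in favour of $S=o(N)$. One extra electron
thus produces a moment proportional to $N$, even below the threshold, and a second
one removes it. These conclusions concern a fixed number of carriers and a
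dominant eigenvalue of $T$. They do not cover a positive density of carriers, or a
purely short-range hopping.

\end{document}
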